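\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\X}{{\mathfrak X}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Groth}{{\mathfrak G}}
\newcommand{\bull}{{\scriptscriptstyle\bullet}}
\newcommand{\rank}{\operatorname{rank}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title[The formula for universal Grothendieck polynomials]
{A short proof of the formula for universal Grothendieck polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buch, Kresch, Tamvakis, and Yong wrote the structure sheaves of Fulton's
universal Schubert loci as signed sums of products of stable Grothendieck
polynomials. We show that their theorem is the Fomin--Kirillov formula for one
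ordinary Grothendieck polynomial, with the variables grouped into blocks. The
proof adds to both ends of each bundle map a complement of its source, and it
uses neither the general quiver formula nor any push-forward. The formula for
the quiver coefficients of these loci and the Cauchy identity follow.
\end{abstract}

\maketitle

\section{Introduction and main results}

Consider a chain of maps of vector bundles
\begin{equation}\label{eqn:seq}
E_1\to\cdots\to E_n\to F_n\to\cdots\to F_1
\end{equation}
on a smooth complex variety $\X$, where $E_i$ and $F_i$ have rank $i+d$ for a
fixed integer $d\geq 0$. A permutation $w\in S_{n+1}$ has the rank function
$r_w(p,q)=\#\{i\leq p\mid w(i)\leq q\}$, and it defines the closed subscheme
\[
\Omega_w=\{\,\rank(E_q\to F_p)\leq r_w(p,q)+d
\ \text{ for } 1\leq p,q\leq n\,\}\subset\X,
\]
cut out by minors. For $d=0$ these are the loci represented by Fulton's
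universal Schubert polynomials \cite{F2}.

Denote the bundles of (\ref{eqn:seq}), in order, by $B_1,\dots,B_{2n}$, and put
$m_i=\min(i,2n-i)$. The \emph{Hecke product} of permutations is the associative
product for which $u\cdot s$ is the longer of $u$ and $us$ whenever $s$ is a
simple transposition. The stable Grothendieck polynomials $G_u(F-E)$ are
recalled in Section~\ref{sec:groth}. Our purpose is to give a short proof of
the following formula in the Grothendieck ring $K(\X)$.

\begin{thm}[Buch, Kresch, Tamvakis, Yong]\label{thm:main}
If $\Omega_w$ has codimension $\ell(w)$ or is empty, then
\[
[\cO_{\Omega_w}]=\sum(-1)^{\sum\ell(u_i)-\ell(w)}
\prod_{i=1}^{2n-1}G_{u_i}(B_{i+1}-B_i),
\]
summed over all $(u_1,\dots,u_{2n-1})$ with Hecke product $w$ and
$u_i\in S_{m_i+1}$.
\end{thm}

The case $d=0$ is \cite[Thm.~1]{BKTY}. Allowing all $d$ costs nothing, and it
gives the version of that theorem which identifies the quiver coefficients
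\cite[Thm.~$1'$]{BKTY}.

The original proof starts from Buch's general quiver formula \cite{B1}. It
obtains a Cauchy identity by pushing forward from flag bundles, which requires
the rational singularities of quiver loci \cite{LM}. It then isolates the
factors by means of the bialgebra of \cite{B2} and a special case proved in
\cite{B1}.

A second route passes through the stable component formula for general quiver
loci, due to Knutson, Miller, and Shimozono \cite{KMS} in cohomology and to
Buch \cite{B3} and Miller \cite{M} in $K$-theory. Yong \cite{Y} simplified the
cohomological argument and worked out its specialization to $\Omega_w$. These
papers begin with the ratio formula of \cite{KMS}, which uses a block matrix of
Zelevinsky \cite{Z} to write the class as a quotient of two double
polynomials. The Chern roots of the bundles occur there in both sets of
variables. To reach stable polynomials one then needs a study of lacing
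diagrams, their stability as the ranks grow, and again the general quiver
formula.

We keep Zelevinsky's matrix but first change the bundles. After a harmless base
change there are bundles $C_i$ such that $B_i\oplus C_i$ is trivial. We replace
the $i$th map of (\ref{eqn:seq}) by
\[
B_i\oplus C_i\longrightarrow B_{i+1}\oplus C_i ,
\]
which leaves the difference $B_{i+1}-B_i$ unchanged. The block matrix built from
these maps has a trivial source. Hence $[\cO_{\Omega_w}]$ is a \emph{single}
Grothendieck polynomial $\Groth_v(x)$ divided by a monomial, with one block of
variables for each difference $B_{i+1}-B_i$. The Fomin--Kirillov formula for
$\Groth_v$, read block by block, is then Theorem~\ref{thm:main}.

From Schubert calculus we use only the facts about ordinary and stable
Grothendieck polynomials and Schubert varieties listed in
Section~\ref{sec:groth}, which also underlie the earlier proofs. We need in
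addition two general tools, Jouanolou's trick and the acyclicity lemma. No
result about quiver loci is assumed.

The permutation $v$ and the blockwise analysis of its pipe dreams are adapted
from \cite{KMS,Y}. It was also known, as a consequence of the second route,
that a quotient of single Grothendieck polynomials encodes the quiver
coefficients; see \cite[\S2]{BSY}. The new step, as far as we know, is the use
of the complements $C_i$ to show directly that such a quotient is the class of
the locus.

Section~\ref{sec:split} computes $\Groth_v$, and Section~\ref{sec:proof} proves
Theorem~\ref{thm:main}. In Section~\ref{sec:cor} we deduce the formula for the
quiver coefficients and the Cauchy identity of \cite{BKTY}.

\section{Grothendieck polynomials}\label{sec:groth}

A \emph{word} is a finite sequence $A$ of simple transpositions $s_h=(h,h+1)$,
in which each position $j$ has a weight $y_j$. A subword is a set $P$ of
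positions, and $y^P=\prod_{j\in P}y_j$. For a permutation $u$ we put
\[
f_u(A)=\sum_P(-1)^{|P|-\ell(u)}\,y^P,
\]
summed over the subwords with Hecke product $u$. For a concatenation of words,
associativity of the Hecke product gives
\begin{equation}\label{eqn:concat}
f_w(A_1\cdots A_k)=\sum(-1)^{\sum\ell(u_i)-\ell(w)}
f_{u_1}(A_1)\cdots f_{u_k}(A_k),
\end{equation}
summed over all $(u_1,\dots,u_k)$ with Hecke product $w$. The following lemma,
which is equivalent to \cite[Thm.~4.1]{KM1}, lets us work with reduced words
only.

\begin{lemma}\label{lem:reduced}
We have $f_u(A)=\sum_U y^U(1-y)^{A\smallsetminus U}$, summed over the subwords
$U$ which contain a reduced word for $u$.
\end{lemma}

\begin{proof}
The two sides agree for the empty word. Append a letter $s$ of weight $y$. If
$\ell(us)>\ell(u)$, neither side changes. If $\ell(us)<\ell(u)$, both change by
the rule $f_u\mapsto(1-y)f_u+yf_{us}$. On the left this holds because
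$u'\cdot s=u$ exactly when $u'\in\{u,us\}$. On the right it holds because, by
the exchange property, $Us$ contains a reduced word for $u$ exactly when $U$
contains one for $us$.
\end{proof}

Let $\Delta=\{(r,c)\mid r,c\geq1,\ r+c\leq M+1\}$, in matrix coordinates. We
draw a subset $P\subset\Delta$ by placing a crossing in each cell of $P$. Every
other cell of $\Delta$ gets two elbows, joining west to north and south to
east, and the cells with $r+c=M+2$ get the first elbow only. This produces
$M+1$ pipes running from the left edge to the top edge. We call $P$ a
\emph{reduced pipe dream} for $v\in S_{M+1}$ if the pipe from row $r$ ends in
column $v(r)$ for all $r$, and $|P|=\ell(v)$. In that case two pipes cross once
if they form an inversion of $v$, and otherwise they do not cross.

Make $\Delta$ into a word by giving $(r,c)$ the letter $s_{r+c-1}$ and the
weight $x_r$, and reading the rows from right to left, top row first. The
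reduced pipe dreams for $v$ are the subwords which are reduced words for $v$
\cite{BB}. Fomin and Kirillov \cite{FK} proved that the Grothendieck polynomial
of $v\in S_{M+1}$ and the stable Grothendieck polynomial of $u\in S_{m+1}$ are
given by
\begin{equation}\label{eqn:FK}
\Groth_v(x)=f_v(\Delta),\qquad
G_u(x_1,\dots,x_k)=f_u\bigl((s_m\cdots s_2s_1)^k\bigr),
\end{equation}
where the letters of the $j$th copy of $s_m\cdots s_1$ have weight $x_j$.

The polynomial $G_u(X)$ is the case $Y=0$ of the double stable polynomial
$G_u(X;Y)$, which is symmetric in each set of variables. For bundles $F$ and
$E$ with Chern roots $L_1,L_2,\dots$ and $L'_1,L'_2,\dots$ in $K$-theory,
$G_u(F-E)$ denotes its value at $x_j=1-L_j^{-1}$ and $y_j=1-L'_j$. In
particular $Y=0$ when $E$ is trivial. The notation is justified by the
supersymmetry property \cite{FK,B2}
\begin{equation}\label{eqn:super}
G_u(F\oplus C-E\oplus C)=G_u(F-E).
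\end{equation}

Finally, let $z=(z_{rc})$ be an $M\times M$ matrix of variables, and grade
$\C[z]$ by $\Z^M$ so that $z_{rc}$ has weight $t_r$. For $v\in S_{M+1}$, let
$I_v$ be the ideal generated by the minors of size $r_v(r,c)+1$ of the
northwest $r\times c$ submatrix of $z$, for all $r,c\leq M$.

\begin{thm}\label{thm:schubert}
\textup{(a)} \cite[\S3]{F1} The ring $\C[z]/I_v$ is Cohen--Macaulay of
codimension $\ell(v)$. To generate $I_v$ it suffices to use the pairs $(r,c)$
for which $r$ is a descent of $v$ and $c$ is a descent of $v^{-1}$.

\textup{(b)} \cite[Thm.~A]{KM2} The Hilbert series of $\C[z]/I_v$ is
$\Groth_v(1-t)/\prod_{r,c}(1-t_r)$.
\end{thm}

Part (b) is the algebraic form of the Fulton--Lascoux formula for Schubert
varieties in flag bundles \cite{FL}.

\section{Splitting one Grothendieck polynomial}\label{sec:split}

Fix $N\geq1$ and put $M=(2n-1)N+n$. Divide the rows of a square matrix of size
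$M+1$ into blocks numbered $0,1,\dots,2n-1$ \emph{from the bottom}, and its
columns into blocks numbered $1,\dots,2n$ from the left, as follows.
\begin{itemize}
\item Row block $i$ has $N$ \emph{ordinary} rows (none if $i=0$), with one
\emph{special} row below them if $i\leq n$.
\item Column block $j$ has $N$ ordinary columns (none if $j=2n$), with one
special column to their right if $j\geq n$.
\end{itemize}
Block $(i,j)$ is the intersection of row block $i$ and column block $j$. Number
the special rows $1,\dots,n+1$ from the bottom and the special columns
$1,\dots,n+1$ from the right. Thus special row $q$ lies in row block $q-1$, and
special column $p$ lies in column block $2n+1-p$.

We define $v=v_w\in S_{M+1}$ by its matrix, which has ones at the positions
$(r,v(r))$. For $1\leq i\leq 2n-1$, the ordinary rows and columns of block
$(i,i)$ contain an $N\times N$ identity matrix. Special column $p$ has its one
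in special row $w(p)$. The special ones lie in blocks $(i,j)$ with
$i\leq n\leq j$, and it follows that
\begin{equation}\label{eqn:mono}
\text{in each row block and column block, the ones run northwest to southeast.}
\end{equation}

Let $D$ be the union of the blocks $(i,j)$ with $j<i$. It is a Young diagram in
the northwest corner, and it contains no ones. Define the \emph{height} of the
cell $(r,c)$ to be $h=M+2-r-c$, so that $\Delta$ is the set of cells of
positive height. For $1\leq i\leq 2n-1$, the numbers of rows above block
$(i,i)$ and of columns to its left add up to $(2n-2)N+|n-i|$. So the cell in
row $a$ and column $b$ of this block has height
\begin{equation}\label{eqn:height}
h=m_i+N+2-a-b.
\end{equation}
Consequently the part of $\Delta\smallsetminus D$ in row block $i$ is the
disjoint union of the triangle $T_i=\{a+b\leq N+1\}$ and a strip $\Sigma_i$,
which consists of the cells of heights $m_i,\dots,2,1$ in each row.

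We make $\Sigma=\bigcup\Sigma_i$ into a word in a new way. A cell of height $h$
in row $r$ gets the letter $s_h$ and the weight $x_r$, and the rows are read
from left to right, bottom row first. Then
$\Sigma=\Sigma_1\cdots\Sigma_{2n-1}$, and $\Sigma_i$ consists of one copy of
$s_{m_i}\cdots s_1$ for each row of block $i$.

\begin{example}
Let $n=N=2$. On the left is the matrix of $v$, where $w$ determines the starred
entries. On the right are $D$ (marked $+$), the triangles (marked $\circ$), and
$\Sigma$.
{\small\setlength{\arraycolsep}{3pt}
\[
\begin{array}{|cc|ccc|ccc|c|}\hline
 & & & & &1& & & \\
 & & & & & &1& & \\ \hline
 & &1& & & & & & \\
 & & &1& & & & & \\
 & & & &*& & &*&* \\ \hline
1& & & & & & & & \\
 &1& & & & & & & \\
 & & & &*& & &*&* \\ \hline
 & & & &*& & &*&* \\ \hline
\end{array}
\qquad\quad
\begin{array}{|cc|ccc|ccc|c|}\hline
+&+&+&+&+&\circ&\circ&s_1&\phantom{s_1} \\
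+&+&+&+&+&\circ&s_1& & \\ \hline
+&+&\circ&\circ&s_2&s_1& & & \\
+&+&\circ&s_2&s_1& & & & \\
+&+&s_2&s_1& & & & & \\ \hline
\circ&\circ&s_1& & & & & & \\
\circ&s_1& & & & & & & \\
s_1& & & & & & & & \\ \hline
 & & & & & & & & \\ \hline
\end{array}
\]}
\end{example}

\begin{lemma}\label{lem:pipes}
We have $\ell(v)=|D|+\ell(w)$. The reduced pipe dreams for $v$ are the sets
$D\cup P'$, where the subword $P'\subset\Sigma$ is a reduced word for $w$.
\end{lemma}

\begin{proof}
\emph{Inversions.} An inversion of $v$ is a pair of ones at positions $(r,c)$
and $(r',c')$ with $r<r'$ and $c>c'$; call $(r,c')$ its corner. Since $D$ is a
Young diagram without ones, each of its cells is the corner of exactly one
inversion. If either one of the pair is ordinary, then it lies in a block
$(i,i)$, and (\ref{eqn:mono}) forces the corner into $D$. If both are special,
then the corner is not in $D$, and these inversions correspond to the
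inversions of $w$. This proves the length formula.

\emph{Ordinary pipes.} Let $P$ be a reduced pipe dream for $v$. If
$(r,c)\in D\smallsetminus P$ with $r+c$ minimal, then the pipe from row $r$
turns only at $(r,c)$. This gives $v(r)=c$, which is impossible. Hence
$D\subset P$. So the two pipes of an inversion with corner in $D$ cross at that
corner, and therefore nowhere else. It follows that a pipe from an ordinary row
meets no crossing outside $D$. After leaving $D$, the pipe from the $k$th
ordinary row of block $i$ thus zigzags through the cells of block $(i,i)$ with
$a+b\in\{k,k+1\}$, and then runs straight up the $k$th column of that block.
For $1\leq k\leq N$ these zigzags cover exactly $T_i$. We conclude that
$P=D\cup P'$ with $P'\subset\Sigma$.

\emph{Special pipes.} Now let $P'\subset\Sigma$ be any subword, and let $u$ be
the product of its letters in the group $S_{n+1}$. We claim that the pipes of
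$D\cup P'$ join rows to columns according to $v_u$. By the length formula, this
will finish the proof.

The ordinary pipes follow the zigzags just described. So the pipe from special
row $q$ ends in some special column $p$, and we must show that $u(p)=q$. Give
the south and east edges of a cell of height $h$ the level $h$, and its north
and west edges the level $h+1$. Elbows preserve levels, while a crossing of
height $h$ exchanges the pipes at levels $h$ and $h+1$. In other words, when
read from left to right and bottom row first, the picture is a wiring diagram
in which a crossing of height $h$ acts on levels by $s_h$.

Our pipe runs east through $D$, then travels outside $D$, and finally runs
north through $D$; the first or last part may be empty. By (\ref{eqn:height}),
its first cell outside $D$ has height $q-1$, and its last has height $p-1$.
(For $q=1$ or $p=1$, the cell is a corner of the matrix and has height $0$.)
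So the letters of $P'$ from the first of these cells to the last carry level
$q$ to level $p$. The earlier letters of $\Sigma$ have height at most $q-2$ and
fix $q$. The later ones have height at most $p-2$ and fix $p$. Applying all the
letters of $P'$ in turn therefore takes $q$ to $p$, that is, $u^{-1}(q)=p$.
\end{proof}

Let $X_i$ be the set of variables $x_r$ for the rows $r$ of block $i$, and put
$x^D=\prod_{(r,c)\in D}x_r$.

\begin{prop}\label{prop:split}
With the sum taken as in Theorem~\ref{thm:main}, we have
\[
\Groth_v(x)/x^D=\sum(-1)^{\sum\ell(u_i)-\ell(w)}\,
G_{u_1}(X_1)\cdots G_{u_{2n-1}}(X_{2n-1}).
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem:pipes}, a set $U\subset\Delta$ contains a reduced pipe dream
for $v$ if and only if $U\supset D$ and $U\cap\Sigma$ contains a reduced word
for $w$. The cells of the triangles are unconstrained, so in
Lemma~\ref{lem:reduced} each of them contributes a factor $x_r+(1-x_r)=1$. That
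lemma, applied to $\Delta$ and to $\Sigma$, thus gives
$f_v(\Delta)=x^Df_w(\Sigma)$. Now use (\ref{eqn:concat}) and (\ref{eqn:FK}).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We may pull back along any smooth surjection $\X'\to\X$ which is injective on
Grothendieck rings, since this preserves the hypothesis and both sides of the
formula. Flag bundles have this property, and so do torsors under vector
bundles, by homotopy invariance. Jouanolou's trick, as extended by Thomason
\cite[\S4]{W}, says that every smooth variety has such a torsor with affine
total space. So we may assume that $\X$ is affine. Then for large $N$ there are
bundles $C_1,\dots,C_{2n-1}$ such that
\[
W_i=B_i\oplus C_i
\]
is trivial, of rank $N$ for $i<n$ and of rank $N+1$ for $i\geq n$. The bundle
\[
Q_i=B_{i+1}\oplus C_i
\]
has rank $N+1$ for $i\leq n$ and rank $N$ for $i>n$. After passing to the flag
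bundles of the $Q_i$, and once more to an affine torsor, we may assume that
each $Q_i$ is a direct sum of line bundles.

Let $\phi_i:B_i\to B_{i+1}$ be the given maps, and define
\[
\Phi:W_1\oplus\cdots\oplus W_{2n-1}\longrightarrow
Q_{2n-1}\oplus\cdots\oplus Q_1=L_1\oplus\cdots\oplus L_M
\]
as follows. Its component $W_i\to Q_i$ is $\phi_i\oplus1_{C_i}$, its component
$W_i\to Q_{i-1}$ is $1_{B_i}\oplus0$, and all other components vanish. Thus
$\Phi$ is an $M\times M$ matrix whose $r$th row consists of sections of the
line bundle $L_r$. It has the block structure of Section~\ref{sec:split},
without the last row and column, and it vanishes on $D$. Put $x_r=1-L_r^{-1}$.
Since $W_i$ is trivial, (\ref{eqn:super}) gives
\begin{equation}\label{eqn:diff}
G_u(X_i)=G_u(Q_i-W_i)=G_u(B_{i+1}-B_i).
\end{equation}

\begin{lemma}\label{lem:ideal}
The generators of $I_v$, evaluated at $z=\Phi$, cut out the scheme $\Omega_w$.
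\end{lemma}

\begin{proof}
By (\ref{eqn:mono}) and Theorem~\ref{thm:schubert}(a), we need only consider
the submatrices formed by the row blocks $\geq i$ and the column blocks
$\leq j$, for $1\leq i,j\leq 2n-1$. The equations are the minors of size
$\rho+1$, where $\rho$ is the number of ones of $v$ in this region.

If $j<i$, the submatrix of $\Phi$ is zero. If $i\leq j$, then apart from zero
rows and columns it is the map
\[
\Phi_{ij}:W_i\oplus\cdots\oplus W_j\to Q_j\oplus\cdots\oplus Q_i ,
\]
and the region contains $k=(j-i+1)N$ ordinary ones. If $j<n$ or $i>n$, then the
source or the target of $\Phi_{ij}$ has rank $k\leq\rho$, so there are no
equations.

The remaining cases are $i=q$ and $j=2n-p$ with $1\leq p,q\leq n$. Here
\[
\rho=k+\#\{p'>p\mid w(p')>q\}=k+(n+1-p-q)+r_w(p,q).
\]
Use the identity maps of $C_i,\dots,C_j$ and of $B_{i+1},\dots,B_j$ as pivots
for row and column operations. Up to sign, this turns $\Phi_{ij}$ into the
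direct sum of the composite $\phi_j\cdots\phi_i:E_q\to F_p$ and an identity map
of rank
\[
e=\rank(W_i\oplus\cdots\oplus W_j)-\rank E_q=k+(n+1-p)-(q+d).
\]
So the minors of size $\rho+1$ of $\Phi_{ij}$ generate the same ideal as the
minors of $E_q\to F_p$ of size $\rho-e+1=r_w(p,q)+d+1$. These are the equations
of $\Omega_w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The variables $z_{rc}$ with $(r,c)\in D$ lie in $I_v$. Hence $R=\C[z]/I_v$ is a
quotient of the polynomial ring $S$ in the remaining variables. By
Theorem~\ref{thm:schubert}(a) and Lemma~\ref{lem:pipes}, it is Cohen--Macaulay
of codimension $\ell(v)-|D|=\ell(w)$ over $S$. It therefore has a graded free
resolution over $S$ of length $\ell(w)$. By Theorem~\ref{thm:schubert}(b), the
alternating sum of the monomials $t^\alpha$, over the summands $S(-\alpha)$ of
this resolution, equals
\[
\Groth_v(1-t)\Big/\prod_{(r,c)\in D}(1-t_r).
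\]

Replace each $S(-\alpha)$ by $\bigotimes_r L_r^{-\alpha_r}$, and substitute
$\Phi$ for $z$ in the differentials. We obtain a complex of vector bundles on
$\X$ of length $\ell(w)$. Its zeroth homology is $\cO_{\Omega_w}$ by
Lemma~\ref{lem:ideal}. It is exact outside $\Omega_w$, because the resolution
is locally split exact outside the support of $R$. By the acyclicity lemma
\cite[Lemme~1.8]{PS}, a complex of vector bundles of length $\ell$ on a smooth
variety which is exact outside a closed set of codimension at least $\ell$ has
no higher homology. So our complex resolves $\cO_{\Omega_w}$, and setting
$t_r=L_r^{-1}$ gives
\[
[\cO_{\Omega_w}]=(\Groth_v/x^D)(1-L_1^{-1},\dots,1-L_M^{-1}).
\]
The theorem now follows from Proposition~\ref{prop:split} and (\ref{eqn:diff}).
\end{proof}

\section{Quiver coefficients and the Cauchy identity}\label{sec:cor}

For a partition $\beta$, let $G_\beta$ be the stable Grothendieck polynomial of
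the corresponding Grassmannian permutation. There are finite expansions
$G_u=\sum_\beta a_{u,\beta}G_\beta$ with
$(-1)^{|\beta|-\ell(u)}a_{u,\beta}\geq0$ \cite{B2,L}. The \emph{quiver
coefficients} of $\Omega_w$ are indexed by sequences of partitions
$\lambda=(\lambda^1,\dots,\lambda^{2n-1})$. They are the unique integers
$c_{w,\lambda}$ such that
\[
[\cO_{\Omega_w}]=\sum_\lambda c_{w,\lambda}\prod_i G_{\lambda^i}(B_{i+1}-B_i)
\]
for all $d\geq0$ and all chains (\ref{eqn:seq}) for which $\Omega_w$ has
codimension $\ell(w)$ \cite[\S4]{B1}. Expanding each factor in
Theorem~\ref{thm:main} produces such an expression, with coefficients
independent of $d$. This proves the following result, which is
\cite[Thm.~$1'$]{BKTY} written in the basis of the $G_\beta$.

\begin{cor}\label{cor:coef}
With the sum taken as in Theorem~\ref{thm:main}, we have
\[
c_{w,\lambda}=(-1)^{\sum|\lambda^i|-\ell(w)}
\sum\,\prod_i|a_{u_i,\lambda^i}|.
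\]
In particular, the signs of these coefficients alternate with the degree.
\end{cor}

The right side of Theorem~\ref{thm:main} makes sense without any bundle maps.
By Corollary~\ref{cor:coef}, it is the universal Grothendieck polynomial
$\G_w(F_\bull;E_\bull)$ of \cite{BKTY}. The main tool of the original proof,
\cite[Thm.~2]{BKTY}, is now a consequence.

\begin{cor}[Cauchy identity]
For any third sequence of bundles $H_1,\dots,H_n$,
\[
\G_w(F_\bull;E_\bull)=\sum_{u\cdot u'=w}(-1)^{\ell(u)+\ell(u')-\ell(w)}\,
\G_u(H_\bull;E_\bull)\,\G_{u'}(F_\bull;H_\bull).
\]
\end{cor}

\begin{proof}
We work in the $K(\X)$-algebra with basis $S_{n+1}$ and the Hecke product. Put
$J_m(F-E)=\sum_{u\in S_{m+1}}(-1)^{\ell(u)}G_u(F-E)\,u$. We claim that
\begin{equation}\label{eqn:add}
J_m(H-E)\,J_m(F-H)=J_m(F-E).
\end{equation}
As in Section~\ref{sec:proof}, we may assume that $E\oplus C$ and $H\oplus C'$
are trivial and that $Q=H\oplus C$ and $Q'=F\oplus C'$ are sums of line
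bundles. By (\ref{eqn:super}) the claim becomes $J_m(Q)J_m(Q')=J_m(Q\oplus Q')$,
which follows from (\ref{eqn:concat}) and (\ref{eqn:FK}).

By definition, the element
$\G(F_\bull;E_\bull)=\sum_w(-1)^{\ell(w)}\G_w(F_\bull;E_\bull)\,w$ equals
\[
J_1(E_2-E_1)\cdots J_n(F_n-E_n)\cdots J_1(F_1-F_2).
\]
In the product $\G(H_\bull;E_\bull)\,\G(F_\bull;H_\bull)$, the factors
$J_i(H_i-H_{i+1})$ and $J_i(H_{i+1}-H_i)$ cancel by (\ref{eqn:add}),
successively for $i=1,\dots,n-1$. The two factors $J_n$ then combine to
$J_n(F_n-E_n)$. What remains is $\G(F_\bull;E_\bull)$, and we compare the
coefficients of $w$.
\end{proof}

\end{document}
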